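\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\N}{\mathbf N}
\newcommand{\g}{\mathbf g}
\newcommand{\M}{\mathrm M}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Lipschitz and $C^1$ estimates for quasilinear elliptic equations\\ with continuous dependence on the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider equations $\div\A(x,u,\nabla u)=\div\F$ of $p$-Laplace type, $1<p<\infty$, where $\A$ is Dini continuous in $x$ and merely continuous in $u$. We prove a pointwise bound for $\nabla u$ by a potential of $\F$, and show that $u\in C^1$ when, for instance, $\div\F\in L^{n,1}$. No Dini or H\"older condition in $u$ is required. For H\"older data the normal component of the flux is H\"older continuous, with an exponent independent of the modulus of continuity in $u$. We also show that scalar minimizers of $\int f(u,\nabla u)$ are $C^1$ when $f$ is only continuous in $u$. These results follow from an $\e$-regularity theorem in which the dependence on $u$ is just Borel measurable.
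\end{abstract}

\section{Introduction}
This paper concerns boundedness and continuity of the gradient for weak solutions $u\in W^{1,p}(B_4)$ of
\begin{equation}\label{eq}
\div\A(x,u,\nabla u)=\div\F\quad\text{in }B_4\subset\R^n,\qquad n\ge2,\quad 1<p<\infty .
\end{equation}
The Borel map $\A:B_4\times\R\times\R^n\to\R^n$ vanishes at $\xi=0$ and satisfies, for all values of its arguments,
\begin{align}
\langle\A(x,z,\xi)-\A(x,z,\eta),\xi-\eta\rangle&\ge\Lambda^{-1}(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\label{s1}\\
|\A(x,z,\xi)-\A(x,z,\eta)|&\le\Lambda(|\xi|+|\eta|)^{p-2}|\xi-\eta|,\label{s2}\\
|\A(x,z,\xi)-\A(y,z,\xi)|&\le\varpi(|x-y|)\,|\xi|^{p-1},\label{s3}\\
|\A(x,z_1,\xi)-\A(x,z_2,\xi)|&\le\omega(|z_1-z_2|)\,|\xi|^{p-1}.\label{s4}
\end{align}
Here $\varpi$ and $\omega$ are nondecreasing, and $\int_0^1\varpi(t)\,dt/t<\infty$. Continuity of $\A$ in $z$ corresponds to $\omega(0^+)=0$.

The dependence on $z$ has been the main issue in the Calder\'on--Zygmund theory for \eqref{eq}. Gradient estimates in $L^q$ were proved by Nguyen and Phan \cite{NP} for Lipschitz $\omega$, and by Byun, Palagachev and Shin \cite{BPS} for H\"older $\omega$. Di Fazio and Nguyen \cite{DN} reached arbitrary moduli $\omega$, in weighted Morrey spaces. These results concern finite exponents $q$.

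Bounds for $\nabla u$ in $L^\infty$ have required more. The $C^{1,\alpha}$ theory \cite{D,T,Li} uses Lipschitz or H\"older dependence on $(x,z)$, and the potential estimates and nonlinear Stein theorem of Kuusi and Mingione \cite{KM} use Dini continuous coefficients. Continuity in $x$ alone does not give a bounded gradient, even for linear equations \cite{JMV}. Treating $u(x)$ as part of the coefficient therefore leads to a Dini condition on $\omega$. Likewise, the $C^1$ theory for minimizers of $\int f(u,\nabla u)$ by Giaquinta and Giusti \cite{GG2} and Manfredi \cite{Ma} assumes H\"older continuity in $u$.

We show that no rate of continuity in $z$ is needed. Let $s=\max\{2,p'\}$ and $\F\in L^s(B_4;\R^n)$. Writing $\bar\F_B$ for the mean of $\F$ over $B$, put
\[
D(x,t)=\Big(\fint_{B_t(x)}|\F-\bar\F_{B_t(x)}|^s\,dy\Big)^{\frac1s},\qquad
P_\F(x,r)=\int_0^rD(x,t)\,\frac{dt}t .
\]
Potentials of this kind were used for the $p$-Laplace system in \cite{BCDKS}. Our first result is the following.

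\begin{theorem}[pointwise estimate]\label{thm:point}
There is $\delta_*=\delta_*(n,p,\Lambda)>0$ with the following property. Let $\A$ satisfy \eqref{s1}--\eqref{s4} with $\omega(0^+)<\delta_*$, and let $u$ be a weak solution of \eqref{eq} with $\|u\|_{L^\infty(B_4)}\le M_0$. Then for every $x\in B_1$,
\begin{equation}\label{point}
\sup_{0<\rho\le1}\Big(\fint_{B_\rho(x)}|\nabla u|^p\,dy\Big)^{\frac1p}\le C\Big(\|\nabla u\|_{L^p(B_4)}+P_\F(x,2)^{\frac1{p-1}}\Big),
\end{equation}
where $C$ depends only on $n,p,\Lambda,M_0,\varpi$ and $\omega$.
\end{theorem}

The gradient can be as rough as the coefficient: the equation $(a(u)u')'=0$ has solutions with $u'=1/a(u)$. The regular object is the projection of the flux on the direction of the gradient,
\[
\N=\frac{\langle\A(x,u,\nabla u),\nabla u\rangle}{|\nabla u|^2}\,\nabla u\qquad(\N=0\text{ where }\nabla u=0).
\]

\begin{theorem}[gradient continuity]\label{thm:C1}
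In the setting of Theorem~\ref{thm:point}, suppose that $P_\F(x,r)\to0$ as $r\to0$, uniformly for $x\in B_1$. Then $\N$ is continuous in $B_1$. If $\omega(0^+)=0$, then $u\in C^1(B_1)$. The same conclusions hold if $\div\F$ belongs to the Lorentz space $L^{n,1}(B_4)$.
\end{theorem}

\begin{theorem}[Schauder estimate]\label{thm:Sch}
There is $\beta_0=\beta_0(n,p,\Lambda)>0$ with the following property. In the setting of Theorem~\ref{thm:point}, let $0<\beta\le\beta_0$, $\varpi(t)\le Kt^\beta$ and $\F\in C^\beta(B_4)$. Then $\N\in C^\beta(B_{1/2})$, and for a.e. $x,y\in B_{1/2}$,
\begin{equation}\label{modulus}
|\nabla u(x)-\nabla u(y)|\le C\Big(\omega(C|x-y|)+|x-y|^{\beta\min\{1,\,p'-1\}}\Big).
\end{equation}
The constant depends on $n,p,\Lambda,M_0,\omega,\beta,K$, $\|\nabla u\|_{L^p}$ and $[\F]_{C^\beta}$.
\end{theorem}

Thus the level sets of $u$ have H\"older continuous normals where $\N\ne0$, however slowly $\omega$ tends to zero. The one-dimensional example shows that the term $\omega$ in \eqref{modulus} cannot be improved. Our last theorem concerns functionals that in general have no Euler--Lagrange equation.

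\begin{theorem}[minimizers]\label{thm:min}
Let $f(z,\xi)$ be of class $C^1$ in $\xi$, with $f(z,0)=0$, and let $\A=\nabla_\xi f$ vanish at $\xi=0$ and satisfy \eqref{s1}--\eqref{s2}. Assume that
\[
|f(z_1,\xi)-f(z_2,\xi)|\le\omega_f(|z_1-z_2|)\,|\xi|^p,\qquad\omega_f(0^+)=0 .
\]
Then every local minimizer $u\in W^{1,p}_{loc}(B_4)$ of $\int f(u,\nabla u)\,dx$ belongs to $C^1(B_4)$.
\end{theorem}

The hypotheses cannot simply be dropped. Continuity is not enough in the variable $x$, and continuity in $u$ is not enough for systems (Section~\ref{sec:example}). Large jumps in $z$ are not allowed either. For $\div(a(u)\nabla u)=0$ with a matrix $a$ that jumps once, solutions are Lipschitz in the plane \cite{CDS} but need not be so in $\R^4$; see \cite{CDS,FR}.

The main difficulty is that freezing $z$ at radius $r$ costs $\omega(r)$, and these errors need not be summable. When $\A=a(z)|\xi|^{p-2}\xi$ with scalar $a$, the Kirchhoff transform removes the dependence on $z$. No such transform exists for anisotropic $\A$. We use instead a family of transforms, one for each vector $a\ne0$, built from the exact solutions that depend only on $\langle a,x\rangle$. The transform makes the normal part of the flux of this solution constant. The tangential part is rough, but it is cancelled by a null Lagrangian. What remains is, approximately, an equation whose coefficients are measurable in one space variable. Solving it produces a better vector $a$ at the next scale, and $\omega$ never enters.

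Several ingredients come from earlier work. The alternative between decay of the gradient and flatness follows the scheme of \cite{KM}, and that of De Silva and Savin \cite{DS} for two-phase problems. Lemma~\ref{lem:lam} is a nonlinear form of the regularity for laminates in \cite{CKV}. Proposition~\ref{prop:lam} combines the partial hodograph transform \cite{KN} with the approximation by Lipschitz truncation of \cite{DSV}. Only interior estimates are considered.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and states the key result, Theorem~\ref{thm:key}. Section~\ref{sec:lam} treats coefficients that are measurable in one variable. Section~\ref{sec:approx} contains the approximation results for $\nabla u$. In Section~\ref{sec:proofs} we prove Theorem~\ref{thm:key} and deduce the theorems above.

\section{Preliminaries and a key result}\label{sec:prelim}
Unless stated otherwise, constants depend only on $n,p,\Lambda$. We write $X\simeq Y$ if $C^{-1}X\le Y\le CX$, and $e$ for the last coordinate vector. Two cases are treated together.
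\begin{itemize}
\item[(E)] $u$ solves \eqref{eq}. We put $\gamma=p-1$ and $H(x,z,\xi)=\langle\A(x,z,\xi),\xi\rangle/|\xi|$.
\item[(M)] $u$ is a local minimizer of $\int f(u,\nabla u)$, where $f$ is Borel, $f(z,0)=0$, and $\A=\nabla_\xi f$ satisfies \eqref{s1}--\eqref{s2}. We put $\F=0$, $\varpi=0$, $\gamma=p$ and $H=\langle\A,\xi\rangle-f$.
\end{itemize}
Under the assumptions of Theorem~\ref{thm:min}, a difference quotient of $f$ with step $\tau|\xi|$ gives \eqref{s4} with the bound $C(\omega_f/\tau+\tau)$ for every $\tau\in(0,\frac12)$. So \eqref{s4} holds with $\omega=C\sqrt{\omega_f}$.

\subsection{The normalized gradient}
Define
\[
\G(x,z,\xi)=H(x,z,\xi)^{1/\gamma}\frac{\xi}{|\xi|},\qquad\G(x,z,0)=0,\qquad
\g=\G(x,u,\nabla u),\qquad\N=|\g|^{p-2}\g .
\]
In case (E) this is the field $\N$ of the introduction.

\begin{lemma}\label{lem:G}
The map $\xi\mapsto\G(x,z,\xi)$ is a bi-Lipschitz homeomorphism of $\R^n$, uniformly in $(x,z)$. Its inverse has the form $a\mapsto\kappa(x,z,a)a$, where $\kappa\simeq1$ is Borel. Moreover,
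\[
|\G(x,z_1,\xi)-\G(y,z_2,\xi)|\le C\big(\varpi(|x-y|)+\omega(|z_1-z_2|)\big)|\xi|,
\]
and the same holds for the inverse.
\end{lemma}
\begin{proof}
Let $\nu,\nu'$ be unit vectors. By \eqref{s1}--\eqref{s2}, the function $t\mapsto\langle\A(t\nu),\nu\rangle$ has derivative comparable to $t^{p-2}$. In case (M) we have $\partial_tH(t\nu)=t\,\partial_t\langle\A(t\nu),\nu\rangle$. So in both cases $\partial_tH(t\nu)\simeq t^{\gamma-1}$, $H(t\nu)\simeq t^\gamma$, and $|H(t\nu)-H(t\nu')|\le Ct^\gamma|\nu-\nu'|$. Hence $H^{1/\gamma}(t\nu)$ has $t$-derivative comparable to $1$ and is $Ct$-Lipschitz in $\nu$. Its inverse in $t$ has the same two properties. The last assertion follows from \eqref{s3}--\eqref{s4}.
\end{proof}

Both cases are invariant under rotations and under the scaling
\begin{equation}\label{scale}
\tilde u(x)=\frac{u(x_0+rx)-z_0}{\lambda r},\qquad
\tilde\A(x,z,\xi)=\frac{\A(x_0+rx,z_0+\lambda rz,\lambda\xi)}{\lambda^{p-1}},\qquad
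\tilde\F(x)=\frac{\F(x_0+rx)}{\lambda^{p-1}} .
\end{equation}
The new moduli are $\varpi(r\,\cdot)$ and $\omega(\lambda r\,\cdot)$, and $\g$ is divided by $\lambda$. For a fixed center $x_0$ we write $B_r=B_r(x_0)$, $D(r)=D(x_0,r)$, and
\[
m(r)=\Big(\fint_{B_r}|\nabla u|^p\Big)^{\frac1p},\qquad
\Delta_\lambda(r)=\varpi(r)+\lambda^{1-p}D(r).
\]
Since $D(r)\le CD(t)$ for $r\le t\le2r$, we have $\Delta_\lambda(r)\le C\int_r^{2r}\Delta_\lambda(t)\,dt/t$, and similarly for $D$. All balls that occur are assumed to lie in the domain of $u$.

\subsection{Some classical estimates}
Let $\varphi(t)=\int_0^t(1+\tau)^{p-2}\tau\,d\tau\simeq(1+t)^{p-2}t^2$. This function is convex and doubling, and its conjugate satisfies $\varphi^*(t)\le C(t^2+t^s)$. If $k\in W^{1,1}(B_r)$ vanishes outside a set $S$ with $|S|\le|B_r|/2$, then
\begin{equation}\label{poin}
\fint_{B_r}\varphi(|k|/r)\le C\Big(\frac{|S|}{|B_r|}\Big)^{\frac1n}\fint_{B_r}\varphi(|\nabla k|).
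\end{equation}
To see this, apply Jensen's inequality to $|k(x)|\le C\int_{B_r}|x-y|^{1-n}|\nabla k|\,dy$ and use $\int_S|x-y|^{1-n}dx\le C|S|^{1/n}$.

\begin{lemma}\label{lem:class}
There are $\alpha_2,\alpha_3\in(0,1)$ such that the following hold.
\begin{enumerate}
\item[(a)] If $\A_0(\xi)$ satisfies \eqref{s1}--\eqref{s2} and $\div\A_0(\nabla h)=0$ in $B_{1/2}$, then
$\|\nabla h\|_{C^{\alpha_2}(B_{1/4})}\le C\|\nabla h\|_{L^p(B_{1/2})}$.
\item[(b)] In cases (E) and (M), for $0<\rho\le r$,
\[
m(r)\le C\Big(\frac{\|u\|_{L^\infty(B_{2r})}}r+D(2r)^{\frac1{p-1}}\Big),\qquad
m(\rho)\le C\Big(\frac r\rho\Big)^{1-\alpha_3}\Big(m(r)+\sup_{t\le r}D(t)^{\frac1{p-1}}\Big).
\]
\end{enumerate}
\end{lemma}
Part (a) is due to \cite{D,T}; see \cite{Li} for fields that are $C^1$ away from the origin. To reduce to that case, average $Q^T\A_0(Q\xi)$ over matrices $Q$ near the identity. The first bound in (b) is Caccioppoli's inequality. The second is De Giorgi's decay estimate; see \cite{GG1} and \cite[Chapter 7]{Gi}. In case (E) it follows by comparison with solutions of $\div\A(x,u(x),\nabla h)=0$ and the usual iteration lemma.

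\subsection{Regularity near one-dimensional solutions}
The next theorem does not use \eqref{s4}. The dependence on $z$ is only Borel.

\begin{theorem}\label{thm:key}
There are $\delta_1,\alpha\in(0,1)$ with the following property. In case (E) or (M), suppose that $a\in\R^n\setminus\{0\}$ and
\[
\Big(\fint_{B_r}|\g-a|^p\Big)^{\frac1p}\le\delta_1|a|,\qquad\int_0^{2r}\Delta_{|a|}(t)\,\frac{dt}t\le\delta_1 .
\]
Then there is a vector $\N_0$ such that for all $0<\rho\le r$ we have $m(\rho)\le C|a|$ and
\begin{equation}\label{keyest}
\fint_{B_\rho}|\N-\N_0|\le C|a|^{p-1}\Big[\Big(\frac\rho r\Big)^\alpha+\int_0^{2r}\min\Big\{1,\Big(\frac\rho t\Big)^\alpha\Big\}\Delta_{|a|}(t)\,\frac{dt}t\Big].
\end{equation}
\end{theorem}

\begin{remark}
Let $\F=0$ and $\varpi=0$. The theorem applies at all centers near any $L^p$-Lebesgue point of $\g$ where $\g\ne0$. So for arbitrary Borel dependence on $z$ there is an open set in which $u$ is locally Lipschitz and $\N$ is locally H\"older continuous, and $\nabla u=0$ a.e. outside this set.
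\end{remark}

\section{Coefficients measurable in one variable}\label{sec:lam}
In this section constants may also depend on a number $L\ge1$.

\begin{lemma}\label{lem:lam}
Let $\B(t,\xi)$ be Borel, with $\B(t,0)=0$ and
\begin{equation}\label{unif}
|\B(t,\xi)-\B(t,\eta)|\le L|\xi-\eta|,\qquad
\langle\B(t,\xi)-\B(t,\eta),\xi-\eta\rangle\ge L^{-1}|\xi-\eta|^2 .
\end{equation}
Let $\div\B(y_n,\nabla h)=0$ in $B_{1/2}(0)$ and $\|\nabla h\|_{L^2}\le\e$. Then there are $d,\sigma\in\R$, a vector $q\perp e$ and a Lipschitz function $U$ on $\R$ such that
\begin{equation}\label{profile}
|q|+|\sigma|+\|U'\|_{L^\infty}\le C\e,\qquad \B_n(t,q+U'(t)e)=\sigma\quad\text{for a.e. }t,
\end{equation}
and $|h(y)-d-\langle q,y\rangle-U(y_n)|\le C\e|y|^{1+\alpha_1}$ in $B_{1/8}$. Here $\alpha_1=\alpha_1(n,L)\in(0,1)$.
\end{lemma}
\begin{proof}
Difference quotients of $h$ in a direction $i<n$ solve linear uniformly elliptic equations. By De Giorgi's theorem and Caccioppoli's inequality,
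\[
\int_{B_\rho(y)}|\nabla\partial_ih|^2\le C\e^2\rho^{n-2+2\alpha_1}\qquad(y\in B_{1/4},\ \rho\le\tfrac1{16},\ i<n).
\]
Let $J=\B(y_n,\nabla h)$. Then $|\partial_iJ|\le L|\nabla\partial_ih|$ for $i<n$, and $\partial_nJ_n=-\sum_{i<n}\partial_iJ_i$. So $\nabla J_n$ obeys the same bound. By Morrey's lemma, $J_n$ and the tangential gradient $\nabla'h$ have norm at most $C\e$ in $C^{\alpha_1}(B_{1/8})$.

Put $q=\nabla'h(0)$ and $\sigma=J_n(0)$. The map $\tau\mapsto\B_n(t,q+\tau e)$ is increasing and bi-Lipschitz, so \eqref{profile} defines $U'$. Moreover,
\[
|\partial_nh-U'(y_n)|\le C(|J_n-\sigma|+|\nabla'h-q|)\le C\e|y|^{\alpha_1}.
\]
Integration gives the result.
\end{proof}

We next let the coefficient depend on $x_n+w$, where $w$ is the unknown. Since $\B$ is only measurable in $t$, this argument cannot be replaced by $x_n$. We change the independent variables instead.

\begin{proposition}\label{prop:lam}
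Let $\B$ be Borel, with $|\B(t,\xi)|\le L(|\xi|+\varphi(|\xi|))$, and let \eqref{unif} hold for $|\xi|,|\eta|\le\frac12$. For every $\tau>0$ there is $\delta>0$ with the following property. Let $0<\e\le\delta$, and let $w\in W^{1,p}(B_1(0))$ have mean zero and satisfy
\[
\int_{B_1}\varphi(|\nabla w|)\le L\e^2,\qquad\div\B(x_n+w,\nabla w)=\div\mathbf f,\qquad\|\mathbf f\|_{L^1(B_1)}\le\delta\e .
\]
Then there are $d,\sigma,q\perp e$ and $U$ satisfying \eqref{profile} such that, for $x\in B_{1/10}$ outside a set of measure at most $\tau$, we have $|w(x)|\le1$ and
\begin{equation}\label{close}
\big|w(x)-d-\langle q,x\rangle-U(x_n+w(x))\big|\le C\e\big(|x|^{1+\alpha_1}+\tau\big).
\end{equation}
The constants $C$ and $\alpha_1$ do not depend on $\tau$.
\end{proposition}
\begin{proof}
\emph{Step 1: extension.} Let $\pi$ be the projection onto $\overline B_{1/2}(0)$, and put
\[
\B^*(t,\xi)=\B(t,\pi\xi)+L^3(\xi-\pi\xi).
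\]
The increments of $\pi\xi$ and of $\xi-\pi\xi$ have nonnegative scalar product. By Young's inequality, $\B^*$ satisfies \eqref{unif} on $\R^n$ with a constant depending on $L$.

\emph{Step 2: change of variables.} Let $\M$ be the maximal operator. Let $\mathcal G$ be the set of Lebesgue points of $w$ in $B_1$ at which $\M(\chi_{B_1}\varphi(|\nabla w|))\le\e$. Then $|B_1\setminus\mathcal G|\le C\e$, and $\M(\chi_{B_1}|\nabla w|)\le C\sqrt\e$ on $\mathcal G$ by Jensen's inequality. Hence $w|_{\mathcal G}$ has an extension $\hat w$ to $\R^n$ with $|\hat w|+|\nabla\hat w|\le C\sqrt\e$. Using $t\le\sqrt\e+C\e^{-1/2}\varphi(t)$, we find
\begin{equation}\label{bad}
\int_{B_1}|\nabla\hat w|^2\le C\e^2,\qquad
\int_{B_1\setminus\mathcal G}\big(|\nabla\hat w|+|\nabla w|+\varphi(|\nabla w|)\big)\le C\e^{3/2}.
\end{equation}
The map $\Phi(x)=x+\hat w(x)e$ is bi-Lipschitz, with $|\Phi-x|+|D\Phi-I|\le C\sqrt\e$. Put $\psi=\hat w\circ\Phi^{-1}$. Then $|\nabla\psi\circ\Phi-\nabla\hat w|\le C\sqrt\e\,|\nabla\hat w|$, and $\|\nabla\psi\|_{L^2(B_{1/2})}\le C\e$.

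Let $\zeta\in W^{1,\infty}_0(B_{1/2})$. On $\mathcal G$ we have \emph{exactly} $\Phi_n=x_n+w$, and $\nabla\hat w=\nabla w$ a.e. So after the substitution $y=\Phi(x)$, the two integrands below differ on $\mathcal G$ by at most $C\sqrt\e\,|\nabla w|\,\|\nabla\zeta\|_\infty$. With \eqref{bad} this gives
\[
\Big|\int\langle\B^*(y_n,\nabla\psi),\nabla\zeta\rangle\,dy-\int\langle\B(x_n+w,\nabla w),\nabla(\zeta\circ\Phi)\rangle\,dx\Big|\le C\e^{3/2}\|\nabla\zeta\|_\infty .
\]
The equation for $w$ now yields
\begin{equation}\label{almost}
\Big|\int\langle\B^*(y_n,\nabla\psi),\nabla\zeta\rangle\,dy\Big|\le C\sqrt\delta\,\e\,\|\nabla\zeta\|_\infty .
\end{equation}

\emph{Step 3: comparison.} Let $h$ solve $\div\B^*(y_n,\nabla h)=0$ in $B_{1/2}$ with $h=\psi$ on the boundary. Then $\|\nabla h\|_{L^2}\le C\e$. So $k=(\psi-h)/\e$ is bounded in $W^{1,2}_0(B_{1/2})$, and we extend it by zero.

Put $O_\mu=\{\M(|k|+|\nabla k|)>\mu\}$. We have $\sum_j4^j|O_{2^j}|\le C$. Hence for each integer $J\ge1$ there is $\mu\in[2^J,4^J]$ with $\mu^2|O_\mu|\le C/J$. By Lipschitz truncation \cite{DMS}, there is $k_\mu\in W^{1,\infty}_0(B_{1/2})$ with $|\nabla k_\mu|\le C\mu$ and $k_\mu=k$ a.e. outside $O_\mu$. Use $k_\mu$ in \eqref{almost} and in the equation for $h$. This gives
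\[
\int_{B_{1/2}\setminus O_\mu}|\nabla k|^2\le C\mu\int_{O_\mu}|\nabla k|+C\mu\sqrt\delta\le CJ^{-1/2}+C4^J\sqrt\delta .
\]
Also $\int_{O_\mu}|\nabla k|\le CJ^{-1/2}$. Taking $J$ large and then $\delta$ small, we make $\|k\|_{L^1}$ as small as we wish.

Apply Lemma~\ref{lem:lam} to $h$. Since $|q+U'e|\le\frac12$, \eqref{profile} holds for $\B$ itself. For $x\in\mathcal G\cap B_{1/10}$ and $y=\Phi(x)$ we have $w(x)=\psi(y)$, $\langle q,x\rangle=\langle q,y\rangle$ and $y_n=x_n+w(x)$. So the left side of \eqref{close} is at most $C\e|y|^{1+\alpha_1}+\e|k(y)|$, where $|y|\le|x|+C\sqrt\e$. Chebyshev's inequality completes the proof.
\end{proof}

\section{Approximating gradients of solutions}\label{sec:approx}
\subsection{Approximation by one-dimensional solutions}
We do not use \eqref{s4} in this subsection. For $a\ne0$ define the excess $E(r,a)$ by
\[
E(r,a)^2=\fint_{B_r}\varphi\Big(\frac{|\g-a|}{|a|}\Big).
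\]
Take $x_0=0$, and omit $x$ from $\A,H,\G,\kappa$ when $x=0$. Define
\[
T_a(z)=\int_0^z\frac{dz'}{\kappa(z',a)},\qquad w_a=T_a(u)-\langle a,x\rangle+\text{const}.
\]
The function $T_a$ is bi-Lipschitz, and $\nabla u=\kappa(u,a)(a+\nabla w_a)$ a.e. Therefore $|\nabla w_a|\simeq|\G(u,\nabla u)-a|$ by Lemma~\ref{lem:G}. If $\frac12\le|a|\le2$ and $\varpi(r)\le1$, the same lemma gives
\begin{equation}\label{equiv}
\fint_{B_r}\varphi(|\nabla w_a|)+\varpi(r)^2\simeq E(r,a)^2+\varpi(r)^2 .
\end{equation}

When $a=e$, we write $w=w_e$, $v=x_n+w$ and $\kappa=\kappa(z,e)$. We identify $z$ with $t=T_e(z)+\text{const}$, so that $z=u$ corresponds to $t=v$. Note that $H(z,\kappa e)=1$.

\begin{lemma}\label{lem:cacc}
If $\frac12\le|a|\le2$ and $\Delta_1(r)\le1$, then for any choice of the constant in $w_a$,
\[
\fint_{B_{r/2}}\varphi(|\nabla w_a|)\le C\fint_{B_r}\varphi(|w_a|/r)+C\Delta_1(r)^2 .
\]
\end{lemma}
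\begin{proof}
By scaling we may take $r=1$, $a=e$ and $\Delta_1(1)\le C$.

\emph{Case (E).} We have $\A(z,\kappa e)=e+b(t)$, with $b$ bounded and $b\perp e$. Let $0\le\eta\le1$ be a smooth cutoff function in $B_1$, equal to one on $B_{1/2}$. Put $\ell=p+p'$ and $\zeta=\eta^\ell w$. Then
\begin{multline*}
\int\langle\A(x,u,\nabla u)-\A(x,u,\kappa e),\nabla\zeta\rangle\\
=\int\langle\F-\bar\F_{B_1}+\A(u,\kappa e)-\A(x,u,\kappa e),\nabla\zeta\rangle-\int\langle b(v),\nabla\zeta\rangle .
\end{multline*}
By \eqref{s1}--\eqref{s2}, the left side is at least
\[
C^{-1}\int\eta^\ell\varphi(|\nabla w|)-C\int\eta^{\ell-1}\varphi'(|\nabla w|)\,|w| .
\]
The first vector on the right is bounded by $|\F-\bar\F_{B_1}|+C\varpi(1)$. We claim that
\begin{equation}\label{null}
\Big|\int\langle b(v),\nabla\zeta\rangle\Big|\le C\int\varphi(|w|)+C\int\eta^{\ell-1}\min\{|w|,1\}\,|\nabla w| .
\end{equation}
Granting this, the lemma follows from Young's inequality. Indeed, the choice of $\ell$ ensures that $\varphi(\eta^{\ell-1}t)\le C\eta^\ell\varphi(t)$ and $\eta^\ell\varphi(t/\eta)\le C\varphi(t)$. We also have $\varphi^*(\min\{t,1\})\le C\varphi(t)$.

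To prove \eqref{null}, let $b_1=b\chi_{[-2,2]}$. Since $|v|>2$ implies $|w|>1$, we have $|(b-b_1)(v)|\le C\min\{|w|,1\}$. So it is enough to treat $b_1$. Let $Y'=b_1$ and $Z'=Y$, with $Y(0)=Z(0)=0$, and put
\[
R=Z(v)-Z(x_n)-Y(v)w .
\]
As $Y$ is bounded and Lipschitz, $|R|\le C\min\{w^2,|w|\}\le C\varphi(|w|)$. As $Y\perp e$, we have $\langle b_1(v),\nabla w\rangle=\div(Y(v)-Y(x_n))$. Finally,
\[
\partial_nR=Y(v)-Y(x_n)-b_1(v)w-b_1(v)w\,\partial_nw .
\]
Two integrations by parts give
\begin{align*}
\int\langle b_1(v),\nabla\zeta\rangle&=\int\langle b_1(v)w-Y(v)+Y(x_n),\nabla\eta^\ell\rangle\\
&=\int\langle R,\partial_n\nabla\eta^\ell\rangle-\int w\,\partial_nw\,\langle b_1(v),\nabla\eta^\ell\rangle .
\end{align*}
Since $|w|\le3$ where $b_1(v)\ne0$, this proves \eqref{null}.

\emph{Case (M).} The identity $H(z,\kappa e)=1$ gives
\[
f(z,\xi)-\langle\A(z,\kappa e),\xi\rangle+1=f(z,\xi)-f(z,\kappa e)-\langle\A(z,\kappa e),\xi-\kappa e\rangle\simeq\varphi(|\xi/\kappa-e|).
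\]
The term $\langle\A(u,\kappa(u,e)e),\nabla u\rangle$ is the divergence of a Lipschitz function of $u$. Hence $w$ is a quasiminimizer of $\int\varphi(|\nabla w|)$. Compare $w$ with $(1-\eta)w$, where $\eta$ is a cutoff between radii $\frac12\le\rho_1<\rho_2\le1$. We get
\[
\int_{B_{\rho_1}}\varphi(|\nabla w|)\le C\int_{B_{\rho_2}\setminus B_{\rho_1}}\varphi(|\nabla w|)+\frac C{(\rho_2-\rho_1)^{\max\{2,p\}}}\int_{B_1}\varphi(|w|).
\]
Hole filling and \cite[Lemma 6.1]{Gi} finish the proof.
\end{proof}

\begin{proposition}\label{prop:step}
There are $\theta\in(0,\frac1{20})$ and $\delta_0,C_0>0$ with the following property. If $0<\e\le\delta_0$, $E(r,a)\le\e$ and $\Delta_{|a|}(r)\le\delta_0\e$, then there is $a'\ne0$ with
\[
|a'-a|\le C_0\e|a|,\qquad E(\theta r,a')\le\e/2 .
\]
\end{proposition}
\begin{proof}
Take $r=1$ and $a=e$, and let $w$ have mean zero on $B_1$. By \eqref{equiv}, $\int_{B_1}\varphi(|\nabla w|)\le C\e^2$.

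\emph{Step 1: the equation for $w$.} In case (E) put $\mathcal A(z,\xi)=\A(z,\xi)$. Then $\div\mathcal A(u,\nabla u)=\div\mathbf f$, where
\[
\mathbf f=\F-\bar\F_{B_1}+\A(u,\nabla u)-\A(x,u,\nabla u),\qquad\|\mathbf f\|_{L^1(B_1)}\le C\delta_0\e .
\]
In case (M) put $\mathcal A(z,\xi)=\xi_n\A(z,\xi)-f(z,\xi)e$ and $\mathbf f=0$. The domain variations $x\mapsto x+\tau\zeta(x)e$ do not differentiate $f$ in $z$, and they give $\div\mathcal A(u,\nabla u)=0$. In this case the symmetric part of $\partial_\xi\mathcal A$ is that of $\xi_n\partial_\xi\A$, which is positive definite for $\xi_n>0$.

In both cases $\mathcal A(z,\kappa e)=e+b(t)$, with $b$ bounded and $b\perp e$. Define the antisymmetric matrix $W(t)$ by $W(t)\xi=\xi_nb(t)-\langle b(t),\xi\rangle e$. If $Y'=b$, then
\[
W(v)\nabla v=\partial_n[Y(v)]-\div[Y(v)]\,e ,
\]
which is divergence free. So the field
\[
\B(t,\xi)=\mathcal A\big(z,\kappa(e+\xi)\big)-e-W(t)(e+\xi)
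\]
satisfies $\B(t,0)=0$ and $\div\B(x_n+w,\nabla w)=\div\mathbf f$. Since $W$ is antisymmetric, $\B$ meets the hypotheses of Proposition~\ref{prop:lam} with $L=L(n,p,\Lambda)$.

Let $\tau>0$, to be fixed below, and take $\delta_0\le\tau$ so small that Proposition~\ref{prop:lam} applies. Let $d,\sigma,q,U$ be given by it, and put
\[
a'=e+q+\frac\sigma\gamma\,e .
\]

\emph{Step 2: the new transform.} Let $\xi=q+U'(t)e$. Antisymmetry of $W$ and \eqref{profile} give
\[
\big\langle\mathcal A(z,\kappa(e+\xi)),e+\xi\big\rangle=\langle\B(t,\xi),e+\xi\rangle+1+\xi_n=1+\xi_n+\sigma+O(\e^2).
\]
The left side equals $H(z,\kappa(e+\xi))$ times $|e+\xi|$ in case (E), and times $1+\xi_n$ in case (M). Hence $H(z,\kappa(e+\xi))=1+\sigma+O(\e^2)$. The direction of $e+\xi$ is $e+q+O(\e^2)$. Therefore
\[
\G(z,\kappa(e+\xi))=a'+O(\e^2),
\]
uniformly for a.e. $t$. By Lemma~\ref{lem:G}, $\kappa(z,a')a'=\kappa(z,e)(e+\xi)+O(\e^2)$. The last component of this relation gives
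\[
\frac{d}{dt}T_{a'}(z)=\frac{\kappa(z,e)}{\kappa(z,a')}=a'_n\big(1-U'(t)\big)+O(\e^2).
\]
Integrate in $t$ and recall that $v=x_n+w$. For a suitable additive constant in $w_{a'}$, we obtain
\begin{equation}\label{neww}
w_{a'}=a'_n\big(w-d-\langle q,x\rangle-U(v)\big)+O(\e^2)\qquad\text{where }|v|\le2 .
\end{equation}

\emph{Step 3: decay.} Let $\tau\le\min\{\theta^{1+\alpha_1},|B_{2\theta}|/2\}$. By \eqref{close} and \eqref{neww}, we have $|w_{a'}|\le C_1\e\theta^{1+\alpha_1}$ in $B_{2\theta}$ outside a set of measure $\tau$. Also $|\nabla w_{a'}|\le C(|\nabla w|+\e)$. Applying \eqref{poin} to $(|w_{a'}|-C_1\e\theta^{1+\alpha_1})_+$ gives
\[
\fint_{B_{2\theta}}\varphi\Big(\frac{|w_{a'}|}{2\theta}\Big)\le C\e^2\big(\theta^{2\alpha_1}+\tau^{1/n}\theta^{-n-1}\big).
\]
Moreover, $\Delta_1(2\theta)\le C\theta^{-n}\delta_0\e$. Lemma~\ref{lem:cacc} and \eqref{equiv} now give
\[
E(\theta,a')^2\le C\e^2\big(\theta^{2\alpha_1}+\tau^{1/n}\theta^{-n-1}+\theta^{-2n}\delta_0^2\big).
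\]
Choose $\theta$, then $\tau$, and then $\delta_0$.
\end{proof}

\subsection{Approximation by solutions of frozen equations}
Condition \eqref{s4} serves to reach the regime of Proposition~\ref{prop:step}. Only its smallness matters.

\begin{lemma}\label{lem:frozen}
There is $C_2$ with the following property. For each $\vartheta\in(0,\frac14)$ there is $\delta_2>0$ such that, if
\[
m(r)\le\lambda,\qquad\omega(\lambda r/\delta_2)\le\delta_2,\qquad\Delta_\lambda(r)\le\delta_2,
\]
then some vector $a$ with $|a|\le C_2\lambda$ satisfies
$\big(\fint_{B_{\vartheta r}}|\g-a|^p\big)^{1/p}\le C_2\vartheta^{\alpha_2}\lambda$.
\end{lemma}
\begin{proof}
By \eqref{scale}, assume that $x_0=0$, $r=\lambda=1$, and that $u$ and $\F$ have mean zero on $B_1$.

\emph{Case (E).} Suppose the claim fails for a sequence $u_k,\A_k,\F_k$ with $\delta_2=1/k$. Along a subsequence, $u_k\to h$ weakly in $W^{1,p}(B_1)$, strongly in $L^p$ and a.e. We may also assume that $\A_k(0,0,\cdot)\to\A_0$ locally uniformly, where $\A_0$ satisfies \eqref{s1}--\eqref{s2}. For a.e. $x$ and large $k$ we have $|u_k(x)|\le k$, and so
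\[
|\A_k(x,u_k(x),\xi)-\A_k(0,0,\xi)|\le\tfrac2k|\xi|^{p-1}.
\]
By dominated convergence, $\A_k(x,u_k,\nabla h)\to\A_0(\nabla h)$ in $L^{p'}$. Testing the equation with $\eta(u_k-h)$, where $\eta\ge0$ is a cutoff function, we get
\[
\int\eta\,\big\langle\A_k(x,u_k,\nabla u_k)-\A_k(x,u_k,\nabla h),\nabla u_k-\nabla h\big\rangle\to0 .
\]
By \eqref{s1}, $\nabla u_k\to\nabla h$ in $L^p_{loc}$. It follows that $\div\A_0(\nabla h)=0$, and that $\g_k\to\G_0(\nabla h)$ in $L^p_{loc}$, where $\G_0$ is associated with $\A_0$. By Lemmas~\ref{lem:G} and \ref{lem:class}(a), the vector $a=\G_0(\nabla h(0))$ works for large $k$ if $C_2$ is a large enough structural constant. This is a contradiction.

\emph{Case (M).} We have $|u|\le C$ in $B_{1/2}$ by \cite{GG1}. Let $h$ minimize $\int_{B_{1/2}}f(0,\nabla h)$ with the boundary values of $u$. Then $|h|\le C$ and $\|\nabla h\|_{L^p}\le C$. Integrating \eqref{s4} in $\xi$ gives $|f(z,\xi)-f(0,\xi)|\le\delta_2|\xi|^p$ for $|z|\le1/\delta_2$. The minimality of $h$ and of $u$ therefore implies
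\[
\int_{B_{1/2}}(|\nabla u|+|\nabla h|)^{p-2}|\nabla u-\nabla h|^2\le C\int_{B_{1/2}}\big(f(0,\nabla u)-f(0,\nabla h)\big)\le C\delta_2 .
\]
So $\nabla u-\nabla h$ is small in $L^p(B_{1/2})$, and we conclude as before.
\end{proof}

\section{Decay and gradient estimates}\label{sec:proofs}
\subsection{Decay estimates}
\begin{proof}[\bf Proof of Theorem~\ref{thm:key}]
Assume $|a|=1$. Put $r_j=\theta^jr$, $\Delta_j=\Delta_1(r_j)$ and $K_0=2^{p-1}/\delta_0$. Define
\[
\e_0=E(r,a)+K_0\Delta_0+\delta_1,\qquad\e_{j+1}=\tfrac12\e_j+K_0\Delta_{j+1}.
\]
The hypotheses give $E(r,a)\le C\delta_1^{1/2}$ and $\sum_j\Delta_j\le C\delta_1$. Hence $\sum_j\e_j\le C\delta_1^{1/2}$. Fix $\delta_1$ so that this sum is less than $\min\{\delta_0,1/(4C_0)\}$.

Starting from $a_0=a$, Proposition~\ref{prop:step} gives by induction vectors $a_j$ with
\[
\tfrac12\le|a_j|\le2,\qquad E(r_j,a_j)\le\e_j,\qquad|a_{j+1}-a_j|\le2C_0\e_j .
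\]
Indeed, $|a_j|\ge\frac12$ implies $\Delta_{|a_j|}(r_j)\le2^{p-1}\Delta_j\le\delta_0\e_j$. In particular $m(\rho)\le C$ for all $\rho\le r$.

Let $\N_0=\lim_j|a_j|^{p-2}a_j$. We have
\[
\big|\N-|a_j|^{p-2}a_j\big|\le C\big(|\g-a_j|+\varphi(|\g-a_j|)\big),
\]
and the right side has mean at most $C\e_j$ on $B_{r_j}$. So for $r_{j+1}<\rho\le r_j$,
\[
\fint_{B_\rho}|\N-\N_0|\le C\sum_{i\ge j}\e_i\le C\Big(2^{-j}+\sum_{k\ge0}\min\{1,2^{k-j}\}\Delta_k\Big).
\]
This is \eqref{keyest} with $\theta^\alpha=\frac12$.
\end{proof}

\begin{lemma}\label{lem:alt}
There are $\vartheta,\delta_*,c\in(0,1)$ with the following property. Suppose that
\begin{equation}\label{small}
m(r)\le\lambda,\qquad\omega(\lambda r/\delta_*)\le\delta_*,\qquad\int_0^{2r}\Delta_\lambda(t)\,\frac{dt}t\le\delta_* .
\end{equation}
Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $m(\vartheta r)\le\lambda/2$;
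\item[(ii)] Theorem~\ref{thm:key} applies on $B_{\vartheta r}$ with a vector $a$ such that $c\lambda\le|a|\le C_2\lambda$.
\end{enumerate}
Moreover, $m(\rho)\le C\lambda$ for all $0<\rho\le r$.
\end{lemma}
\begin{proof}
Let $C_3\ge1$ satisfy $|\nabla u|\le C_3|\g|$, and put $c=1/(4C_3)$. Choose $\vartheta<\frac14$ with $C_2\vartheta^{\alpha_2}\le\delta_1c$. Then choose $\delta_*\le\delta_1c^{p-1}$ so small that Lemma~\ref{lem:frozen} applies, and let $a$ be the vector it provides. If $|a|<c\lambda$, then $m(\vartheta r)\le2C_3c\lambda=\lambda/2$. Otherwise (ii) holds.

In case (i), condition \eqref{small} holds again for $(\vartheta r,\lambda)$. Repeating the argument, either $m(\vartheta^jr)\le\lambda$ for all $j$, or this is true until (ii) occurs. In the latter case Theorem~\ref{thm:key} bounds $m$ at all smaller radii.
\end{proof}

\subsection{Gradient estimates}
The next three proofs apply in both cases (E) and (M).

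\begin{proof}[\bf Proof of Theorem~\ref{thm:point}]
Fix $x_0\in B_1(0)$. Let $\lambda_0$ be the quantity in parentheses on the right of \eqref{point}. We may assume that $0<\lambda_0<\infty$ and $M_0>0$. Then $D(t)\le C\lambda_0^{p-1}$ for $t\le1$. With $r_0=\min\{\frac12,M_0/\lambda_0\}$, Lemma~\ref{lem:class}(b) gives
\begin{equation}\label{apriori}
m(\rho)\le C\lambda_0\max\{1,(r_0/\rho)^{1-\alpha_3}\},\qquad0<\rho\le1 .
\end{equation}

Let $\lambda=K_1\lambda_0$ with $K_1$ large. If $m<\lambda$ on $(0,1]$, we are done. Otherwise let $r$ be the largest radius in $(0,1]$ with $m(r)=\lambda$. By \eqref{apriori} and $\lambda_0r_0\le M_0$,
\[
r\le Cr_0K_1^{-1/(1-\alpha_3)},\qquad\lambda r\le CM_0K_1^{-\alpha_3/(1-\alpha_3)} .
\]
Also $\lambda^{1-p}P_\F(x_0,2)\le K_1^{1-p}$. Since $\omega(0^+)<\delta_*$ and $\varpi$ is a Dini modulus, \eqref{small} holds once $K_1$ is large in terms of $n,p,\Lambda,M_0,\omega,\varpi$. Lemma~\ref{lem:alt} gives $m(\rho)\le C\lambda$ for $\rho\le r$, and $m(\rho)\le\lambda$ for $r\le\rho\le1$.
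\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:C1}]
By Theorem~\ref{thm:point} there is $\lambda_0>0$ such that $m(\rho)\le\lambda_0$ for all centers in $B_1(0)$ and all $\rho\le1$. Fix $\eta\in(0,\lambda_0)$. Choose $r_0\le1$ so that, for all these centers,
\[
\omega(\lambda_0r_0/\delta_*)\le\delta_*,\qquad\int_0^{2r_0}\Delta_\eta(t)\,\frac{dt}t\le\delta_* .
\]
Put $r_j=\vartheta^jr_0$ and $\lambda_j=2^{-j}\lambda_0$, and let $J$ be the largest integer with $\lambda_J\ge\eta$. Apply Lemma~\ref{lem:alt} to $(r_j,\lambda_j)$ for $j=0,\dots,J$, as long as (i) occurs.

If (i) occurs at every step, the last assertion of that lemma gives $m(\rho)\le C\eta$ for all $\rho\le r_J$. In this case put $\N_0=0$. Otherwise \eqref{keyest} holds on a ball of radius at least $\vartheta r_J$, with $c\eta\le|a|\le C_2\lambda_0$. Its right side then tends to zero as $\rho\to0$, uniformly in the center.

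Thus there is $\rho_\eta>0$ such that each center has a vector $\N_0$ with
\[
\fint_{B_\rho}|\N-\N_0|\le C\eta^{p-1}\qquad\text{for all }\rho\le\rho_\eta .
\]
The values of $\N$ at two Lebesgue points at distance less than $\rho_\eta/2$ therefore differ by at most $C\eta^{p-1}$. Hence $\N$ and $\g=|\N|^{p'-2}\N$ are continuous. The function $u$ is Lipschitz. If $\omega(0^+)=0$, then $\nabla u=\kappa(x,u,\g)\g$ is continuous by Lemma~\ref{lem:G}.

Finally, let $\div\F\in L^{n,1}$. Replace $\F$ by the gradient of the Newtonian potential of $\div\F$, so that $D\F\in L^{n,1}$. Choose $1\le\nu<n$ with $n\nu/(n-\nu)\ge s$. The Sobolev--Poincar\'e inequality gives
\[
P_\F(x,r)\le C\int_0^r\Big(\fint_{B_t(x)}|D\F|^\nu\Big)^{\frac1\nu}dt\le C\int_0^{Cr^n}\big[(|D\F|^\nu)^{**}(t)\big]^{\frac1\nu}\,t^{\frac1n-1}\,dt ,
\]
where ${}^{**}$ denotes the averaged decreasing rearrangement. By Hardy's inequality the last integral is finite, so it tends to zero with $r$.
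\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:Sch}]
Let $\beta_0=\min\{\alpha/2,\ (p-1)\log2/\log(1/\vartheta)\}$, and let $\lambda_0$ be as in the preceding proof. Choose $r_0\le1$ so small that $\omega(\lambda_0r_0/\delta_*)\le\delta_*$ and
\[
\Delta_{\lambda_0}(t)\le\tfrac12\beta\delta_*(t/r_0)^\beta\qquad\text{for }t\le2r_0 .
\]
Put $r_j=\vartheta^jr_0$ and $\lambda_j=\vartheta^{j\beta/(p-1)}\lambda_0$. Then $\lambda_{j+1}\ge\lambda_j/2$ and $\Delta_{\lambda_j}(t)\le\frac12\beta\delta_*(t/r_j)^\beta$. So Lemma~\ref{lem:alt} applies to $(r_j,\lambda_j)$ as long as (i) has occurred at all earlier steps. For such $j$ and $r_{j+1}\le\rho\le r_j$,
\[
\fint_{B_\rho}|\N|\le C\lambda_j^{p-1}\le C\lambda_0^{p-1}(\rho/r_0)^\beta .
\]
If (ii) first occurs at step $j$, then \eqref{keyest} gives, for $\rho\le r_{j+1}$,
\[
\fint_{B_\rho}|\N-\N_0|\le C\lambda_j^{p-1}(\rho/r_j)^\beta=C\lambda_0^{p-1}(\rho/r_0)^\beta .
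\]
By Campanato's theorem, $\N\in C^\beta(B_{1/2})$. Hence $\g$ is H\"older continuous with exponent $\beta\min\{1,p'-1\}$. Since $u$ is Lipschitz and $\nabla u=\kappa(x,u,\g)\g$, Lemma~\ref{lem:G} gives \eqref{modulus}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:min}]
Local minimizers are locally bounded \cite{GG1}. As noted in Section~\ref{sec:prelim}, \eqref{s4} holds with $\omega(0^+)=0$. After rescaling around any point of $B_4$, the proofs of Theorems~\ref{thm:point} and \ref{thm:C1} apply in case (M).
\end{proof}

\subsection{An example}\label{sec:example}
Near the origin, put $L=\log(1/|x|)$ and
\[
u(x)=Lx,\qquad a(x)=I+\frac{n}{(n-1)(L-1)}\,\frac{x\otimes x}{|x|^2},\qquad a(0)=I .
\]
With $r=|x|$, the radial eigenvalue of $a$ times $(rL)'$ equals $L+\frac1{n-1}$. The identity
\[
\Big(r^{n-1}\big(L+\tfrac1{n-1}\big)\Big)'=(n-1)r^{n-2}L
\]
then shows that each component of $u$ solves $\div(a\nabla u^i)=0$. The matrix $a$ is continuous and $\nabla u$ is unbounded. So the Dini condition in $x$ cannot be replaced by continuity, as is known from \cite{JMV}. The map $u$ is also a homeomorphism near the origin, so $a$ is a continuous function of the vector $u$. Thus Theorem~\ref{thm:point} has no analogue for systems, even diagonal ones with $p=2$.

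\end{document}
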